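\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dil}{\operatorname{Dil}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\title{An Isoperimetric Inequality for $k$-Dilation via\\ Folded Maps and Thick Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of Kirszbraun's extension theorem for $k$-dilation. If $(m+1)/2<k<m$, then every Lipschitz map $S^{m-1}\to\R^N$ with $k$-dilation at most 1 extends to the ball with $k$-dilation bounded in terms of $m$ and $N$ alone. This leads to a necessary and sufficient condition for extension over any simplicial complex of dimension at most $2k-2$. For every $k\ge 2$ we give an example showing that extension fails in dimension $2k-1$.
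\par
The proof first builds a multivalued extension, whose sheets are spread out by a random displacement. It then makes this extension single-valued by embedding a complex of codimension $k$. The example in dimension $2k-1$ is detected by a linking integral.
\end{abstract}

\section{Introduction}

This paper is about a form of the isoperimetric inequality in which the filling is controlled at every point and on every $k$-plane. We start from the inequality of Federer and Fleming, stated for maps. Volumes of maps are counted with multiplicity, and $x\lesssim y$ means $x\le Cy$ for a constant $C$ depending only on the dimensions.

\begin{theorem}[\cite{FF}]\label{iso}
A Lipschitz map $S^{m-1}\to\R^N$ of volume at most $1$ extends to a Lipschitz map $B^m\to\R^N$ of volume $\lesssim 1$.
\end{theorem}

In this form it is proved by deforming the map into the $(m-2)$-skeleton of a coarse grid and contracting it in the $(m-1)$-skeleton.

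\begin{definition}
The \textbf{$k$-dilation} $\Dil_k(F)$ of a Lipschitz map $F$ is the essential supremum of $|\Lambda^k dF|$, the product of the $k$ largest singular values of $dF$.
\end{definition}

For $p\ge k$ we have $\Dil_p(F)\le \Dil_k(F)^{p/k}$. We also have $\Dil_k(F\circ u)\le \Lip(u)^k\Dil_k(F)$ for every Lipschitz map $u$. This holds even when the image of $u$ is a null set, because flat forms pull back under Lipschitz maps \cite{W}. Following a suggestion of Guth, Portnoy proved an isoperimetric inequality for $(n-1)$-dilation.

\begin{theorem}[\cite{P}]\label{port}
Let $n\ge4$, let $U\subset\R^n$ be a smooth bounded domain diffeomorphic to a ball, and let $R^{n-1}=\vol(\partial U)$. There is a map $(B^n_R,\partial B^n_R)\to(\overline U,\partial U)$ of degree one with $(n-1)$-dilation $\lesssim1$.
\end{theorem}

He asked whether this holds in higher codimension. He also asked what happens for other values of $k$: if the boundary map has bounded $k$-dilation, which dilations of a filling can be bounded? For $k=1$ and maps to Euclidean space the answer is Kirszbraun's theorem \cite{K}. Our main theorem gives the same answer for every $k$ above the middle dimension.

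\begin{theorem}\label{main}
Let $(m+1)/2<k<m$. Every Lipschitz map $f:S^{m-1}\to\R^N$ with $\Dil_k(f)\le1$ has a Lipschitz extension $F:B^m\to\R^N$ with
$$\Dil_k(F)\lesssim 1.$$
\end{theorem}

The bound does not depend on the Lipschitz constant of $f$ or on the size of its image. We know of no earlier theorem of this kind for $1<k<m-1$. By Moser's theorem, the special case $k=m-1$ contains the inequality of \cite[Question 1]{P} for $m\ge4$. If $f$ has image in a convex body, we can project $F$ into that body. So for convex domains one can take $k'=k$ in \cite[Question 2]{P} throughout our range. We do not control the image of $F$ in a nonconvex domain, so Theorem \ref{port} is not a special case.

Theorem \ref{main} determines the least $k$-dilation of an extension over a complex of any size.

\begin{theorem}\label{complex}
Let $k\ge3$, and let $\Gamma$ be a finite complex of dimension at most $2k-2$ made of regular unit simplices. Let $\Gamma_0$ be a subcomplex containing the $(k-1)$-skeleton, and let $f:\Gamma_0\to\R^N$ be Lipschitz. Suppose that $\Dil_k(f)\le1$, and that $f(\partial\sigma)$ bounds an integral chain of mass at most $1$ for each $k$-simplex $\sigma$ of $\Gamma$. Then $f$ extends to $\Gamma$ with $k$-dilation bounded in terms of $k$ and $N$ alone.
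\end{theorem}

Both hypotheses are clearly necessary, up to a constant. The bound on the dimension cannot be raised for any $k$.

\begin{theorem}\label{counter}
Let $2\le k\le N$. There are smooth maps $f_n:S^{2k-2}\to\R^N$, $n\ge 1$, with $\Dil_k(f_n)\le1$, such that every Lipschitz extension $F$ of $f_n$ to $B^{2k-1}$ has $1+\Dil_k(F)\gtrsim n^{1/2}$.
\end{theorem}

As an example of Theorem \ref{main}, suppose that $f$ has image in a polyhedron of dimension $k-1$. Then $\Dil_k(f)=0$, while the cone on $f$ may have very large $k$-dilation. The remedy is to stretch the cone along a thin tube, as in Guth's construction for suspensions \cite{G}. Wenger and Young \cite{WY} study related extensions of low rank.

\begin{lemma}\label{snake}
If $k<m$ and the Lipschitz map $f:S^{m-1}\to\R^N$ has image in a $(k-1)$-dimensional polyhedron, then $f$ extends to $B^m$ with arbitrarily small $k$-dilation.
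\end{lemma}

\begin{proof}
The box $[0,\eps]^{m-1}\times[0,T]$, with $T$ comparable to $\eps^{1-m}$, can be wound back and forth inside the ball with bounded local distortion, so that only its initial face lies on the sphere. Homotopies inside the polyhedron have $k$-dilation zero. After a translation and such a homotopy in a collar, we may assume that $f$ is $f_0(x/\eps)$ on the initial face and zero elsewhere, where $f_0$ is a fixed $L$-Lipschitz map into the polyhedron. Extend it by $(1-s/T)f_0(x/\eps)$ on the box and by zero elsewhere. The $k$-dilation is $\lesssim (L/\eps)^{k-1}L/T\lesssim L^k\eps^{m-k}$.
\end{proof}

We now outline the proof of Theorem \ref{main}. It has three parts. The first says that large derivatives near a fixed hypersurface can be removed at bounded cost.

\begin{lemma}\label{thin}
Let $\Sigma$ be a finite union of smooth closed hypersurfaces in $\R^m$, let $O$ be a neighborhood of $\Sigma$, and let $\eps>0$. There is a diffeomorphism $H$ of $\R^m$, compactly supported in $O$, with $\Lip(H)\le2$ and with $|dH|\le\eps$ near $H^{-1}(\Sigma)$.
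\end{lemma}

The second part solves the extension problem with a multivalued map.

\begin{definition}
Let $\Omega\subset\R^m$ be a bounded open set and $P\subset\R^m$ a compact polyhedral neighborhood of $\overline\Omega$. A \textbf{folded map} on $\Omega$ is a pair $\pi:P\to\R^m$, $h:P\to\R^N$ of maps, affine on the simplices of a triangulation of $P$, such that:
\begin{enumerate}
\item on each simplex $\sigma$ we have $h=L_\sigma\circ\pi$ for some affine map $L_\sigma$;
\item some compact subset of $\Omega$ contains the segment $[x,\pi(x)]$ whenever $\pi(x)\ne x$.
\end{enumerate}
A \textbf{sheet} is an $m$-simplex on which $\pi$ is injective. The \textbf{$k$-density} at $x$ is the sum of $\Lip(L_\sigma)^k$ over the sheets $\sigma$ with $x$ in the interior of $\pi(\sigma)$.
\end{definition}

One should think of $h\circ\pi^{-1}$ as a multivalued map which is single-valued near $\partial\Omega$.

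\begin{lemma}\label{fold}
Let $1\le k<m$, and let $f:S^{m-1}\to\R^N$ be Lipschitz with $\Dil_k(f)\le1$. There are a smooth domain $\Omega$ with closure in the open unit ball, a Lipschitz extension $g$ of $f$ to $B^m-\Omega$ with $\Dil_k(g)\lesssim1$, and a folded map $(\pi,h)$ on $\Omega$ with $k$-density $\lesssim1$ and $h=g$ on $\partial\Omega$.
\end{lemma}

To prove this we triangulate $\Omega$ in the manner of Whitney. The image of the boundary of each $(k+1)$-simplex is filled by passing through coarser and coarser approximations of it. The resulting sheets are then moved by a random vector that depends on their position in the target. Nearby positions receive nearby vectors, so the costs of the different scales form a convergent series. The third part removes the folds, and only here do we need $k>(m+1)/2$.

\begin{lemma}\label{unfold}
Let $(m+1)/2<k<m$, and let $(\pi,h)$ be a folded map on $\Omega$ with $k$-density $\lesssim1$. There is a Lipschitz map $F:\overline\Omega\to\R^N$ with $F=h$ near $\partial\Omega$ and $\Dil_k(F)\lesssim1$.
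\end{lemma}

The idea of bounding $k$-dilation by re-embedding the preimage of a skeleton of codimension $k$, and the range $k>(m+1)/2$, come from Guth \cite{G}. Portnoy \cite{P} applies this idea to graphs. The embeddings we use are thick in the weak sense that few pieces meet each small cube, as in the work of Kolmogorov and Barzdin \cite{KB} and of Gromov and Guth \cite{GG}. To pass from this count to a Lipschitz bound we choose from a finite list of models, as in Chambers, Dotterrer, Manin and Weinberger \cite{CDMW}.

Two questions are left open.

\begin{question}
Does Theorem \ref{main} hold for any $2\le k\le m/2$? Lemma \ref{fold} holds in this range. The maps $f_n$ do not give counterexamples, since an equator of $S^{m-1}$ is already filled by a hemisphere.
\end{question}

\begin{question}
Can the constant in Theorem \ref{main} be made independent of $N$?
\end{question}

Section \ref{s2} proves Lemma \ref{fold} and deduces Theorems \ref{main} and \ref{complex}. Sections \ref{s3} and \ref{s4} prove Lemmas \ref{unfold} and \ref{thin}. The example is in Section \ref{s5}.

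\section{Proof of Theorems \ref{main} and \ref{complex}}\label{s2}

We need two lemmas about a measure $\mu$ on $\R^N$ of mass at most 1. The first is a version of Cartan's lemma.

\begin{lemma}\label{collapse}
For each $\ell>0$ there is a $1$-Lipschitz map $J:\R^N\to\R^N$ with $|J(y)-y|\lesssim\ell$ and the following property. For each $y$, either $J$ is constant near $y$, or $\mu(B(y,r))\le 2r/\ell$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be the $i$-th marginal of $\mu$. Let $O_i$ be the union of the open intervals $I$ with $\mu_i(I)>|I|/\ell$. By the covering lemma for intervals, $|O_i|\le2\ell$. Put $J(y)_i=y_i-|O_i\cap(-\infty,y_i]|$. If $y_i\in O_i$ for all $i$, then $J$ is constant near $y$. Otherwise some $y_i\notin O_i$, which gives the bound on $\mu$.
\end{proof}

Set $\alpha=1/(2m+3)$ and
$$M_\mu(y,\ell)=\int\frac{\ell}{\ell+|y-y'|}\,d\mu(y').$$
This function is at most 1 and is increasing in $\ell$. It changes by a bounded factor when $\ell$ changes by a bounded factor and $y$ moves by $\lesssim\ell$. The next lemma combines the spatial rank function of statistics \cite{C} with the Fourier method for occupation densities \cite{B}.

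\begin{lemma}\label{random}
Suppose $\mu$ has no atoms. There is a random map $V:\R^N\to\R^m$ which always satisfies $|V|\lesssim1$ and $|V(y)-V(y')|\lesssim M_\mu(y,|y-y'|)^\alpha$, and for which
$$\iint\left|\mathbb E\, e^{i\eta\cdot(V(y)-V(y'))}\right|d\mu(y)\,d\mu(y')\lesssim(1+|\eta|)^{-2m-2}\qquad(\eta\in\R^m).$$
\end{lemma}

\begin{proof}
Define $U(y)=\int\frac{y-z}{|y-z|}\,d\mu(z)$. Then $|U|\le1$ and $|U(y)-U(y')|\lesssim M_\mu(y,|y-y'|)$. We claim that the preimage $E$ of a ball of radius $r$ under $U$ has $\mu(E)\le3r$. For distinct $y,y'\in E$,
$$2r\ge(U(y)-U(y'))\cdot\frac{y-y'}{|y-y'|}=\int(\cos\angle y+\cos\angle y')\,d\mu(z),$$
where the angles are those of the triangle $yy'z$. The integrand is nonnegative, so we may restrict $z$ to $E$. The three cosines of a triangle add up to at least 1. Integrating over $y,y'\in E$ and symmetrizing gives $2r\mu(E)^2\ge\frac23\mu(E)^3$, as claimed.

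Let $G_{n,i}$ and $G'_{n,i}$ be independent random vectors in $\R^m$ with a fixed smooth, compactly supported density. Put
$$V(y)=\sum_{n\ge0}\sum_{i=1}^N2^{-\alpha n}\left(G_{n,i}\cos(2^nU_i(y))+G'_{n,i}\sin(2^nU_i(y))\right).$$
This is a bounded $\alpha$-H\"older function of $U(y)$, which gives the first two properties. Let $d=\max_i|U_i(y)-U_i(y')|$, and suppose $d>0$. Taking $n$ with $1<2^nd\le2$, we see that one of the random vectors appears in $V(y)-V(y')$ with a coefficient of size $\gtrsim d^\alpha$. So the expectation in the statement is $\lesssim(|\eta|d^\alpha)^{-2m-2}$. By the claim, the pairs with $d\le r$ have measure $\lesssim r$. As $\alpha(2m+2)<1$, the integral of $d^{-\alpha(2m+2)}$ is $\lesssim1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fold}]
We will map a neighborhood of $\overline\Omega$ into a space of positions and scales, approximate this map in a nerve, and then place the vertices of the nerve in $\R^m\times\R^N$.

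\step1 We choose $\Omega$ and a triangulation. Apply Lemma \ref{thin} to the sphere of radius $3/4$, with $O=\{1/2<|x|<1\}$ and $\eps=1/(1+\Lip f)$. Let $\Omega=H^{-1}\{|x|<3/4\}$, and put $g(x)=f(H(x)/|H(x)|)$ for $1/2\le|x|\le1$. Then $\Dil_k(g)\lesssim1$, and $|dg|\lesssim1$ on a neighborhood of $\partial\Omega$.

Let $A$ be a large constant depending only on the dimensions. Let $\delta>0$ be small, depending on $f$, and put
$$t(x)=\max\left(\delta,\ A^{-1}\dist(x,\partial\Omega)\right).$$
Let $D$ be the barycentric subdivision of a Whitney triangulation of $\R^m$ for this function. Each simplex is uniformly bilipschitz to a regular simplex of side $t(x)$, for any of its points $x$, and each vertex lies in $\lesssim1$ simplices. These bounds do not depend on $A$. The vertices of each $m$-simplex have a natural order $v_0,\dots,v_m$, and the index of a vertex does not depend on the simplex. Write $\varphi_a$ for the barycentric coordinate of a vertex $a$. Let $P$ be the union of the $m$-simplices that meet $\overline\Omega$.

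Let $\Delta_0$ be an $m$-simplex containing the origin. Its size is comparable to 1. Extend $g$ over $\{|x|<1/2\}-\Delta_0$ to be constant on rays from the barycenter of $\Delta_0$, and fill in $\Delta_0$ by Theorem \ref{iso}. Finally, replace $g$ by the linear interpolation of its vertex values on the simplices within $A\delta$ of $\partial\Omega$, and pass back to the old map across the next few layers. We still have $|dg|\lesssim1$ near $\partial\Omega$. Every $p$-simplex $\sigma$ of $P$ now satisfies
\begin{equation}\label{vol}
\vol(g|_\sigma)\lesssim t^p\quad(p\ge k),\qquad(\delta/t)^{1/2}\vol(g|_\sigma)\lesssim t^p\quad(0<p<k).
\end{equation}
The second bound is clear where $|dg|\lesssim1$. Elsewhere $t$ is bounded below independently of $\delta$, and $g|_\sigma$ has Lipschitz constant $\lesssim\Lip f$, so the bound holds for small $\delta$.

\step2 We attach a measure and a length scale to each part of $D$. For a $p$-simplex $\sigma$ of $P$ with $p>0$, let $\vol_\sigma$ be the pushforward of $|\Lambda^pd(g|_\sigma)|\,dx$ under $g$. For $p=0$, let it be the uniform probability measure on $B(g(\sigma),\delta)$. Put $\nu_\sigma=t^{-p}\vol_\sigma$ if $p\ge k$, and $\nu_\sigma=(\delta/t)^{1/2}t^{-p}\vol_\sigma$ if $p<k$. These measures have no atoms, and by \eqref{vol} they have mass $\lesssim1$. For a vertex $a$ of $D$ put
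$$\mu_a=c\sum_\sigma\kappa^{d(a,\sigma)}\nu_\sigma,$$
where $d$ is combinatorial distance. The constants $\kappa$ and $c$ are small enough that $\mu_a$ has mass at most 1. The measures of adjacent vertices are comparable, and $\nu_\sigma\lesssim\mu_a$ when $a$ and $\sigma$ lie in a common simplex. Let $\mu_x=\sum_a\varphi_a(x)\mu_a$.

On $\mathcal E=\R^m\times\R^N\times[\delta,\infty)$ define
$$s(x,y,\ell)=t(x)\left(M_{\mu_x}(y,\ell)+\delta/t(x)\right)^\alpha,\qquad\text{so that}\quad(\delta t)^{1/2}\le s\le2t.$$
Give $\mathcal E$ the metric $s^{-2}|dx|^2+\ell^{-2}(|dy|^2+d\ell^2)$. On each unit ball of this metric, $s$ and $\ell$ vary by a bounded factor.

For $\ell=2^i\delta$ with $i\ge1$, let $J_{a,\ell}$ be the map given by Lemma \ref{collapse} for $\mu_a$. Let $J_{a,\delta}$ be the identity, and interpolate linearly in $\ell$ between these values. Put $J(x,\ell,y)=\sum_a\varphi_a(x)J_{a,\ell}(y)$. This map is 1-Lipschitz in $y$, and
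$$|J-y|\lesssim\ell,\qquad|\partial_\ell J|\lesssim1,\qquad|\partial_xJ|\lesssim\ell/t.$$
Call $(x,y,\ell)$ \emph{live} if $J(x,\ell,\cdot)$ is not constant near $y$. For all $x$ and $y$ we claim that
\begin{equation}\label{live}
\int_\delta^{t(x)}\mathbf 1_{\rm live}\ \frac{s}{t}\ \frac{d\ell}{\ell}\lesssim1.
\end{equation}
The range $\ell\le2\delta$ contributes $\lesssim1$. If some $\ell_0\ge2\delta$ is live, then $\mu_x(B(y,r))\lesssim r/\ell_0$ for all $r$. Splitting the integral for $M_{\mu_x}$ at radius $(\ell\ell_0)^{1/2}$ gives $M_{\mu_x}(y,\ell)\lesssim(\ell/\ell_0)^{1/2}$ for $\ell\le\ell_0$. Let $\ell_0$ approach the supremum of the live scales in $[2\delta,t]$. The integral is then $\lesssim1+(\delta/t)^\alpha\log(t/\delta)\lesssim1$.

\step3 We define a Lipschitz map $\Theta:P\to\mathcal E$. Let $x$ lie in an $m$-simplex $\Delta$. Divide $[0,1]$ into consecutive intervals $I_0,\dots,I_m$ whose lengths are the barycentric coordinates of $x$. Let $x_-,x_+\in\Delta$ have barycentric coordinates $3|I_i\cap[0,\frac13]|$ and $3|I_i\cap[\frac23,1]|$ respectively. Let $\omega=3|(I_{k+1}\cup\dots\cup I_m)\cap[\frac13,\frac23]|$. These definitions agree on common faces. Put
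$$\ell=\delta^{1-\omega}t(x_+)^\omega,\qquad\Theta(x)=\big(x_+,\ J(x_+,\ell,g(x_-)),\ \ell\big).$$
Write $\Delta^p=[v_0,\dots,v_p]$ and $\Delta_p=[v_p,\dots,v_m]$. On $\Delta$ the map $x\mapsto(x_+,x_-,\omega)$ is piecewise linear with $\lesssim1$ pieces. Its image lies in the union of the $m$-dimensional cells
$$\Delta_p\times\Delta^p\times\{0\}\ \ (p\le k),\qquad\Delta_p\times\Delta^p\times\{1\}\ \ (p>k),\qquad\Delta_{k+1}\times\Delta^k\times[0,1].$$
So it suffices to bound the volume element $d\mathcal A$ of $\Theta$ on these cells. Write $\xi=x_+$ and $y=g(x_-)$. In the metric of $\mathcal E$, the derivative in $\xi$ has norm $\lesssim1/s$, and the derivatives in $y$ and $\ell$ have norm $\lesssim1/\ell$. On the first two kinds of cell, where $\ell=\delta$ and $\ell=t(\xi)$ respectively, we get
\begin{equation}\label{area1}
d\mathcal A\lesssim s^{-(m-p)}\ell^{-p}\,d\xi\,d\!\vol_{\Delta^p}(y).
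\end{equation}
On the last cell we get
\begin{equation}\label{area2}
d\mathcal A\lesssim s^{-(m-k-1)}\ell^{-k}\,\mathbf 1_{\rm live}\,d\xi\,d\!\vol_{\Delta^k}(y)\,\frac{d\ell}{\ell}.
\end{equation}
For $p=0$ we have replaced a point mass by its average over a $\delta$-ball. This is harmless, since below we only use the position of $y$ up to an error $\lesssim\ell$.

\step4 We approximate $\Theta$ in a nerve. Take a maximal 1-separated set of points $w\in\mathcal E$, and a uniformly Lipschitz partition of unity $\psi_w$ subordinate to the balls of radius 2 about them. Let $\chi$ be a cutoff on $P$, with $\Lip\chi\lesssim1/\delta$, which is 1 outside $\Omega$ and within $A\delta/3$ of $\partial\Omega$, and is 0 at the points of $\Omega$ further than $2A\delta/3$ from $\partial\Omega$. For each vertex $a$ of a simplex meeting the support of $\chi$, introduce an extra vertex $w_a$, located at $(a,g(a),\delta)$. Define the formal convex combination
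$$\Xi(x)=(1-\chi(x))\sum_w\psi_w(\Theta(x))\,w+\chi(x)\sum_a\varphi_a(x)\,w_a.$$
Let $Z$ be the smallest simplicial complex containing its image, with regular unit simplices. Vertices of a common simplex are at distance $\lesssim1$ in $\mathcal E$, so $Z$ has bounded degree. Where $\chi=0$, the volume element of $\Xi$ is $\lesssim d\mathcal A$. Where $\chi>0$, the quantities $s,t,\ell$ are all comparable to $\delta$, and $\Lip\Xi\lesssim1/\delta$.

For an $m$-simplex $\zeta$ of $Z$, let $\mathcal A_\zeta$ be the volume of $\Xi$ in the open star of $\zeta$. Use Federer--Fleming projections to push $\Xi$ into the $m$-skeleton, so that its volume in $\zeta$ is $\lesssim\mathcal A_\zeta$. By the area formula, some interior point of $\zeta$ has $n_\zeta\lesssim\mathcal A_\zeta$ preimages, at each of which the map has an invertible derivative. Make the map affine near these preimages. Then compose with a map that expands a small simplex about the point onto $\zeta$ and pushes the rest of $\zeta$ to its boundary. Now the preimage of the interior of $\zeta$ consists of $n_\zeta$ open simplices, each mapped affinely. The rest of $P$ goes to the $(m-1)$-skeleton, and there we take a piecewise linear approximation. On the simplices of $D$ where $\chi\equiv1$, the map was already simplicial, and we leave it unchanged.

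\step5 We place the vertices of $Z$. Take independent random maps $V_a$ from Lemma \ref{random} for the measures $\mu_a$, and put
$$v(x,y)=\sum_a\varphi_a(x)\,t(a)\,V_a(y).$$
Then $|v|\lesssim t$, and $v$ varies by $\lesssim s$ on a unit ball of $\mathcal E$. Send each extra vertex $w_a$ to $(a,g(a))$. Send any other vertex $w=(x,y,\ell)$ to $(x+v(x,y)+e_w,\ y)$, where $|e_w|\le s$.

We choose the vectors $e_w$ one at a time. Each new position in $\R^m$ must keep distance $\gtrsim s$ from the affine span of every face of dimension less than $m$ that has already been placed and that spans a simplex with $w$. There are $\lesssim1$ such faces, so this is possible. Extra vertices in a common simplex already span a simplex of $D$. Hence every simplex of dimension at most $m$ is embedded in $\R^m$, and the image of an $m$-simplex has inradius $\gtrsim s$ and diameter $\lesssim s$. Its image in $\R^N$ has diameter $\lesssim\ell$.

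Let $(\pi,h)$ be the composite map $P\to Z\to\R^m\times\R^N$. It equals $(\mathrm{id},g)$ on the simplices where $\chi\equiv1$. We have $|\pi(x)-x|\lesssim t(x)$ with a constant independent of $A$. So for large $A$ it is a folded map. The $n_\zeta$ sheets over $\zeta$ have Lipschitz constant $\lesssim\ell/s$.

\step6 We bound the $k$-density at a point $x'$. The region $\chi>0$ contributes $\lesssim1$. Only $\lesssim1$ other simplices $\Delta$ of $D$ can contribute. Since $n_\zeta\lesssim\mathcal A_\zeta$, each contributes at most a constant times
$$\int_\Delta(\ell/s)^k\,\mathbf 1\{|x'-\xi-v(\xi,y)|\le Cs\}\,d\mathcal A.$$
Multiplying \eqref{area1} by $(\ell/s)^k$ gives $s^{-m}(\ell/s)^{k-p}\,d\xi\,d\!\vol_{\Delta^p}$. The factor $(\ell/s)^{k-p}$ is at most $(\delta/t)^{1/2}$ for $p<k$, and is $\lesssim1$ for $p\ge k$. Multiplying \eqref{area2} by $(\ell/s)^k$ gives $s^{-m}\,s\,\mathbf 1_{\rm live}\,d\xi\,d\!\vol_{\Delta^k}\,d\ell/\ell$, to which \eqref{live} applies. So the contribution of each cell is at most a constant times the average, over $\xi$ in a face of $\Delta$, of
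$$X(\xi)=\sup_{x'}\int(t/s)^m\,\mathbf 1\{|x'-\xi-v(\xi,y)|\le Cs\}\,d\tau_\xi(y,\ell).$$
Here $\tau_\xi$ is a nonrandom measure whose $y$-marginal is $\lesssim\mu_a$ for every vertex $a$ of $\Delta$.

Choose $a$ with $\varphi_a(\xi)\ge1/(m+1)$. Bound the indicator by a nonnegative Schwartz function of $(x'-\xi-v)/s$, and apply Fourier inversion. This gives
$$X(\xi)\lesssim\int_{\R^m}\left|\int b(y,\eta)\,e^{-i\eta\cdot v(\xi,y)/t}\,d\mu_a(y)\right|d\eta,$$
where $b$ is nonrandom and $|b|\lesssim1$. By independence of the maps $V_a$ and Lemma \ref{random}, the square of the inner absolute value has expectation $\lesssim(1+|\eta|)^{-2m-2}$. Therefore $\mathbb E X(\xi)\lesssim1$.

We have bounded the contribution of $\Delta$, for all $x'$ at once, by a random variable $X_\Delta$ with $\mathbb E X_\Delta\lesssim1$. It depends only on the maps $V_a$ for the vertices of $\Delta$. So it is independent of the collection of all the others, apart from at most $d\lesssim1$ of them. By Markov's inequality, $X_\Delta$ exceeds a suitable constant with probability at most $1/(4d)$. The Lov\'asz local lemma \cite{EL} gives a choice of the $V_a$ for which none of these events occurs. For this choice the $k$-density is $\lesssim1$.
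\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Omega$, $g$ and $(\pi,h)$ from Lemma \ref{fold}. Use $g$ outside $\Omega$, and the map from Lemma \ref{unfold} inside $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Once $f$ is extended over the $k$-simplices, Theorem \ref{main} extends it over the simplices of dimensions $k+1,\dots,2k-2$ in turn. So let $\sigma$ be a $k$-simplex outside $\Gamma_0$, and let $L=\Lip(f|_{\partial\sigma})$.

Triangulate the grid of side $\eps$ in $\R^N$, and let $W$ be the $(k-1)$-skeleton. Take a simplicial approximation $f_1:\partial\sigma\to W$, on a subdivision, with $\Lip f_1\lesssim L$ and $|f_1-f|\lesssim\eps$. The straight-line homotopy from $f$ to $f_1$, placed on a collar of fixed width, has $k$-dilation $\lesssim\eps L^{k-1}$. This is at most 1 for small $\eps$. By the deformation theorem \cite{FF}, $f_1$ then bounds a sum of $\lesssim\eps^{-k}$ oriented $k$-simplices of the grid.

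Inside the collar choose that many disjoint regular simplices of size $\gtrsim\eps$. Map them affinely onto the simplices of the sum, with the right orientations. Since $W$ is $(k-2)$-connected and $k\ge3$, the only obstruction to mapping the remaining region into $W$ lies in $\pi_{k-1}(W)=H_{k-1}(W)$. It vanishes by our choice of chain. A Lipschitz map into $W$ has $k$-dilation zero, so the extension has $k$-dilation $\lesssim1$.
\end{proof}

\section{Unfolding by Thick Embeddings. Proof of Lemma \ref{unfold}.}\label{s3}

Put $j=m-k$. The hypothesis on $k$ says that $2j+2\le m$, or equivalently $j\le k-2$, and it implies $k\ge3$. We may assume $N\ge k$.

Let $X$ be the standard triangulation of the unit grid in $\R^N$, and let $W$ be its $(k-1)$-skeleton. List the barycentric coordinates of a point $y$ as $y_{(1)}\ge y_{(2)}\ge\cdots$, and put $\beta(y)=y_{(k+1)}/y_{(1)}$. Then $W=\{\beta=0\}$. The dual skeleton $S=\{\beta=1\}$ is a polyhedron of codimension $k$.

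Define $R_u(y)$, for $0\le u\le1$, by subtracting $uy_{(k+1)}$ from each coordinate, taking positive parts and normalizing. This is a deformation retraction of $X-S$ onto $W$. It does not increase $\beta$, and it keeps each point in its closed simplex. Letting $u$ be a cutoff function of $\beta$ gives a map $\Phi:X\to X$ with $\Lip\Phi\lesssim1$ that sends $\{\beta\le1/2\}$ into $W$.

In the other direction, truncate the coordinates at a level that falls from $y_{(1)}$ to $y_{(k+1)}$, and normalize. This retracts $\{\beta\ge1/2\}$ onto $S$ without changing which coordinates vanish, so it lifts along simplicial maps. Thus if $\phi$ is a simplicial map from an $m$-dimensional complex, then $\phi^{-1}\{\beta\ge1/2\}$ deformation retracts onto $\phi^{-1}(S)$, preserving subcomplexes. The set $\phi^{-1}(S)$ has dimension at most $j$.

The next lemma bounds $k$-dilation by a count.

\begin{lemma}\label{count}
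Let $C$ be a finite union of $m$-simplices of the standard triangulation of $\R^m$, with boundary $C_0$. Let $G:C\to X$ be continuous, and simplicial on $C_0$. Suppose that $K=G^{-1}(S)$ misses the $(k-1)$-skeleton of $C$. Suppose that it meets each $k$-simplex in finitely many points, at each of which the restriction of $G$ crosses the interior of a top-dimensional dual cell with local degree $\pm1$.

For a simplex $\sigma$, let $b(\sigma)$ be the number of these points on the $k$-faces of $\sigma$, plus the number of unit cubes that meet $G(\sigma\cap K)$. Then there is a Lipschitz map $F:C\to\R^N$ with $F=\Phi\circ G$ on $C_0$ and
$$\Dil_k(F|_\sigma)\le\theta(b(\sigma))$$
for every $m$-simplex $\sigma$. The increasing function $\theta$ depends only on the dimensions.
\end{lemma}

\begin{proof}
We first straighten $G$ as a map to $Y=X\cup\cone(W)$, and then lift the result back to $X$. Set $\beta=0$ on the cone.

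\step1 Let $X_\sigma$ be the smallest union of pairwise disjoint grid boxes containing all closed unit cubes that meet $G(\sigma\cap(K\cup C_0))$. It is obtained by repeatedly replacing two boxes that meet by their bounding box. So the number and the sizes of its boxes are bounded in terms of $b(\sigma)$. If $\sigma'\subset\sigma$, then $X_{\sigma'}\subset X_\sigma$ and $b(\sigma')\le b(\sigma)$. Put
$$Y_\sigma=X_\sigma\cup\cone(W),\qquad Y'_\sigma=X_\sigma\cup\cone(X_\sigma\cap W).$$
The inclusion $Y'_\sigma\subset Y_\sigma$ is a homotopy equivalence, and $Y_\sigma-S$ is contractible. The finite complex $Y'_\sigma$ has the homotopy type of a wedge of $k$-spheres. By Serre's theorem \cite{S}, $\pi_p(Y'_\sigma)$ is finite for $k<p\le2k-2$, and so for $k<p\le m$.

Replace $G(x)$ by $R_{u(x)}G(x)$, where $u$ vanishes on $C_0$ and near $K$, and equals 1 outside a small neighborhood of $K\cup C_0$. Now $G(\sigma)\subset Y_\sigma$ for every $\sigma$.

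\step2 We homotope $G$ rel $C_0$, one skeleton at a time, keeping each $\sigma$ in $Y_\sigma$. Suppose the map is already simplicial on a subdivision of $\partial\sigma$, with values in $Y'_\sigma$. Call the data consisting of $\sigma$, $Y'_\sigma$, this boundary map, and the homotopy class of the map on $\sigma$ rel $\partial\sigma$ an \emph{instance}. Identify instances that differ by translations of $\sigma$ and of the separate boxes. For each instance fix in advance one representative $\sigma\to Y'_\sigma$ that is simplicial on a subdivision extending the given one. It exists by relative simplicial approximation \cite{Z}. Homotope the map on $\sigma$ to this representative, and extend the homotopy over the higher simplices. When $\dim\sigma<k$, we take both the representative and the homotopy in the complement of $S$.

For each $b$, only finitely many instances occur with $b(\sigma)\le b$. Indeed, by induction on dimension there are finitely many boundary maps. If $\dim\sigma<k$, there is only one homotopy class. If $\dim\sigma>k$, there are finitely many by Step 1. If $\dim\sigma=k$, the Hurewicz theorem says that the class is determined by its image in $H_k(Y_\sigma,Y_\sigma-S)$. The earlier homotopies did not change this image, so it is a sum of at most $b$ oriented $k$-simplices of $X_\sigma$.

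We end with a map $\phi_1:C\to Y$, simplicial on a subdivision and homotopic to $G$ rel $C_0$. Its Lipschitz constant on $\sigma$ is bounded in terms of $b(\sigma)$.

\step3 Let $\phi_0:C\to X$ be a simplicial approximation of $G$ rel $C_0$. Take a simplicial homotopy $\phi$ from $\phi_0$ to $\phi_1$ in $Y$, constant on $C_0$. Form $C^\circ$ by removing from each $m$-simplex of $C$ a small open simplex on which $\beta\circ\phi_1<1/2$. Consider the $m$-dimensional polyhedra
$$Q=(C\times\{0\})\cup(C^{(m-1)}\times[0,1])\cup(C^\circ\times\{1\}),\qquad Q_0=(C\times\{0\})\cup(C_0\times[0,1]).$$
The inclusion $Q_0\subset Q$ is a homotopy equivalence. Let $K^+=Q\cap\phi^{-1}\{\beta\ge1/2\}$. On $Q_0\cup K^+$ the map $\phi$ has values in $X$. We extend this restriction to $Q$, sending the remaining points into $X\cap\{\beta\le1/2\}$.

This target is homotopy equivalent to $W$, which is $(k-2)$-connected and simply connected. By excision, the obstructions lie in the groups
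$$H^i(Q,Q_0\cup K^+;\pi_{i-1}W)\cong H^{i-1}(K^+,K^+\cap Q_0;\pi_{i-1}W),\qquad i\ge k.$$
They vanish, because the last pair deformation retracts to a pair of dimension at most $j\le k-2$.

\step4 Restrict the extension to $C^\circ\times\{1\}$ and compose with $\Phi$. The result equals $\Phi\circ\phi_1$ on $C_0$ and wherever $\beta\circ\phi_1\ge1/2$. It maps the rest of $C^\circ$ into $W$. On that part, approximate it by a Lipschitz map into $W$, which has $k$-dilation zero. Fill in the removed simplices by Lemma \ref{snake}.
\end{proof}

To keep many sheets apart we will use the following arithmetic fact.

\begin{lemma}\label{lanes}
Let $q>m$ be prime, and let $r_1,\dots,r_n$ be nonnegative powers of $q$ with $\sum r_a^{-k}\le1$. There are points $z_a\in\Z^m$ such that, for every set $I$ of $k$ coordinates, the cosets $(z_a)_I+r_a\Z^I$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Choose disjoint cosets $u_a+r_a\Z^k$ in order of increasing $r_a$. At each stage the earlier cosets are unions of cosets of $r_a\Z^k$ and have total density less than 1, so a choice is available. Let $z_a=\mathcal Vu_a$, where $\mathcal V$ is the $m\times k$ matrix with rows $(1,i,\dots,i^{k-1})$, $1\le i\le m$. Every $k\times k$ minor of $\mathcal V$ is invertible modulo every power of $q$, so the cosets stay disjoint.
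\end{proof}

\begin{proof}[Proof of Lemma \ref{unfold}]
Fix a prime $q$ with $m<q\le 2m$. By scaling $h$ we may assume that the $k$-density is smaller than a suitable dimensional constant. Choose a smooth domain $\Omega'$, with closure in $\Omega$, that contains the compact set in the definition of a folded map. Scale the triangulations of $\R^m$ and $\R^N$, together with $S$ and $\Phi$, to a small size $\eps$. Let $C$ be the union of the $m$-simplices that meet $\Omega'$, and let $C_0=\partial C$. Put $\Sigma_0=\pi(P^{(m-1)})\cup C_0$.

We write $\Lambda$ for constants that may depend on $(\pi,h)$ but not on $\eps$. Distances to $C_0$ and $\Sigma_0$ are measured in the $\ell^\infty$ norm, so they are piecewise linear functions.

\step1 We put $h$ in general position. Near $C_0$ we have $\pi=\mathrm{id}$, and $|dh|$ is small. So $h|_{C_0}$ has a simplicial approximation $h_0$. Change $h$ by $\lesssim\eps$, within distance $\eps$ of $C_0$, to a piecewise linear map equal to $h_0$ on $C_0$, with at most $\Lambda$ linear pieces on each simplex of $C$. Then add $\min(1,\dist(x,C_0)/\eps)\,z$, where $z\in\R^N$ is small and generic. Call the result $h_1$.

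Off $C_0$, Sard's theorem makes $h_1$ transverse to the simplices of $S$. This holds on every face of every linear piece, and on the intersections of these with the simplices of $C$. On $C_0$ the map is simplicial. So $K=h_1^{-1}(S)\subset C$ is a polyhedron of dimension at most $j$.

\step2 We move $K$ so that few pieces of it pass near any point. Over each component of $\R^m-\pi(P^{(m-1)})$ lies a fixed family of sheets, with Lipschitz constants $\lambda_a$. As $\sum\lambda_a^k$ is small, we can choose powers $r_a$ of $q$ with $r_a\lambda_a\le1$ and $\sum r_a^{-k}\le1$. Take $z_a$ from Lemma \ref{lanes}. These choices are independent of $\eps$. Let $T_a$ be the $j$-skeleton of the cubical grid with vertices $\eps(z_a+r_a\Z^m)$. By Lemma \ref{lanes}, a ball of radius $\lesssim\eps$ meets $\lesssim1$ of the skeleta $T_a$ in this family.

Let $K_a$ be the part of $K$ in sheet $a$. Since $\pi(K_a)$ has dimension at most $j$, it misses a generic translate of the dual $(k-1)$-skeleton of this grid. So there is a map $\Phi_a:\R^m\to\R^m$ with $\Phi_a(\pi(K_a))\subset T_a$, acting on each coordinate by a staircase function. The staircase is constant, with value on the grid, except on one sufficiently narrow interval in each period, where it is affine. The map $\Phi_a$ moves points by $\lesssim r_a\eps$, and has $\lesssim1$ linear pieces on each cube of side $r_a\eps$.

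Define $\pi_1:K\to C$ as follows. For $x$ in sheet $a$ over one of our components, add to $\pi(x)$ the vector $\Phi_a(\pi(x))-\pi(x)$, with each coordinate truncated to absolute value at most $\frac12(\dist(\pi(x),\Sigma_0)-\eps)_+$. At all other points put $\pi_1=\pi$. This map is piecewise linear, and it is the inclusion near $C_0$.

Cut $K$ into convex pieces, on each of which $\pi_1$ is affine and $h_1$ has values in one simplex of $S$. We can do this so that each ball of radius $\eps$ meets the images of at most $\Lambda$ pieces. The reason is that $P$ has a fixed number of simplices, and on each of them $h$ is an affine function of $\pi$.

If the ball is further than $\Lambda\eps$ from $\Sigma_0$, it meets the images of only $\lesssim1$ pieces. The truncation is inactive there, so sheet $a$ lands in $T_a$, and only $\lesssim1$ sheets reach the ball. For each of these, the relevant points project into $\lesssim1$ cubes of side $r_a\eps$. Since $r_a\lambda_a\le1$, the sheet maps each such cube to a set of diameter $\lesssim\eps$, which meets $\lesssim1$ simplices of $S$.

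\step3 We realize this motion by a homeomorphism. Add to $\pi_1$ a small generic constant vector, damped to zero near $C_0$ as in Step 1. Then $\pi_1(K)$ misses the $(k-1)$-skeleton of $C$, and each $k$-simplex not in $C_0$ meets each piece at most once, transversally. Triangulate $K$ finely, so that $\pi_1$ is affine on simplices and these crossings are interior to $j$-simplices. The vertices near $C_0$ will stay fixed. We move the others to generic positions very close to their images under $\pi_1$. This does not change the number of crossings or spoil the counts in Step 2.

The straight-line homotopy from the inclusion to $\pi_1$ keeps the moving simplices in the interior of $C$, by the definitions of a folded map and of the truncation. The condition that a moving vertex lies in the affine span of at most $m-1$ other vertices has codimension at least 2. So a small perturbation of the homotopy avoids it, except at the start, where the maps are close to the inclusion and hence injective.

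All the other maps in the homotopy are injective too. If two points had the same image, we would get an affine relation among at most $2j+2\le m$ vertices. The relation cannot involve a moving vertex. It would therefore hold for the inclusion as well, which is impossible.

A path of simplexwise affine embeddings extends to an ambient motion. To see this near a given time, triangulate $C$ finely with a subdivision of the embedded copy of $K$ as a subcomplex, and move its vertices slightly. By compactness, finitely many such steps suffice. We obtain a homeomorphism $\Psi$ of $C$, fixing $C_0$, whose restriction to $K$ is our perturbation of $\pi_1$.

\step4 Apply Lemma \ref{count}, at scale $\eps$, to $G=h_1\circ\Psi^{-1}$. We have $G^{-1}(S)=\Psi(K)$. The local degrees are $\pm1$, since $\Psi(K)$ is transverse to the $k$-simplices and $h_1$ is transverse to $S$. By Step 2, $b(\sigma)\le\Lambda$ for every $\sigma$, and $b(\sigma)\lesssim1$ when $\sigma$ is further than $\Lambda\eps$ from $\Sigma_0$. We get a map $F_\eps$ on $C$ equal to $\Phi\circ h_0$ on $C_0$. There it differs from $h$ by a function of size $\lesssim\eps$ and Lipschitz constant $\lesssim1$. So we can extend it to $\overline\Omega$, with bounded derivative outside $C$, to equal $h$ beyond distance $\eps$ from $C$.

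Choose a finite union $\Sigma$ of smooth closed hypersurfaces in $\Omega$ that contains $\partial\Omega'$ and $\pi(P^{(m-1)})\cap\overline{\Omega'}$. It does not depend on $\eps$. We have $|\Lambda^kdF_\eps|\le\Lambda_0$ everywhere, for a constant $\Lambda_0$ independent of $\eps$. Outside any given neighborhood of $\Sigma$ we have $|\Lambda^kdF_\eps|\lesssim1$ once $\eps$ is small.

Lemma \ref{thin} gives a 2-Lipschitz diffeomorphism $H$, compactly supported in $\Omega$, with $|dH|\le\Lambda_0^{-1/k}$ on the preimage of some neighborhood of $\Sigma$. For small $\eps$, the map $F=F_\eps\circ H$ has $\Dil_k(F)\lesssim1$.
\end{proof}

\section{Corrugating a Hypersurface. Proof of Lemma \ref{thin}.}\label{s4}

We use corrugations like those of Nash and Kuiper \cite{Ku}. The extra point is that the ambient map must have Lipschitz constant close to 1.

\begin{proof}[Proof of Lemma \ref{thin}]
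It suffices to prove the following for a single closed hypersurface $\Sigma$ and any small $\eta>0$. There is a diffeomorphism $h$, supported as close to $\Sigma$ as we like, with $\Lip h\le1+O(\eta)$ and $|dh|\le0.99$ on $h^{-1}(\Sigma)$. We can then compose many such maps, each built for the preimage of one of the given hypersurfaces under the earlier ones. The number of maps needed does not depend on $\eta$, so for small $\eta$ the composite is 2-Lipschitz.

\step1 Use tubular coordinates $(p,r)$, $|r|<r_0$, in which the metric is within a factor $1+\eta$ of a product. Put $r_1=\eta r_0$. Let $u$ be a smooth function on $\Sigma$ with $|u|<r_1/4$, and choose $0<\kappa<1/2$ with $\kappa|\nabla u|\le\eta$. Take a smooth function $b$ with $b(r)=\kappa r$ for $|r|\le2r_1$, with $b(r)=r$ for $|r|\ge r_0/2$, and with $\kappa\le b'\le1+O(\eta)$. Take a cutoff $\chi$ equal to 1 on $[-r_1,r_1]$, supported in $(-2r_1,2r_1)$, with $|\chi'|\le2/r_1$. Then
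\begin{equation}\label{move}
(p,r)\mapsto(p,\ b(r)-\kappa\chi(r)u(p))
\end{equation}
is a diffeomorphism with Lipschitz constant $1+O(\eta)$. It projects the graph of $u$ onto $\Sigma$.

\step2 Let $\phi$ be a smooth function on $\Sigma$ with $|\nabla\phi|\le2$. Take a smooth $2\pi$-periodic function $\psi$ with $-1/8\le\psi'\le\eta$, and with $\psi'(\vartheta)=-1/8$ whenever $|\sin\vartheta|\le\eta$. For large $n$, apply \eqref{move} with $u=(\eta n)^{-1}\cos(n\phi)$, and follow it by
$$(p,r)\mapsto\left(\exp_p\!\big(n^{-1}\chi_0(r)\psi(n\phi(p))\nabla\phi\big),\ r\right).$$
Here $\chi_0$ is a fixed cutoff with $\chi_0(0)=1$. As $n\to\infty$, the derivative of this second map is $I+\chi_0\psi'\,\nabla\phi\otimes\nabla\phi+o(1)$. So it is a diffeomorphism with Lipschitz constant $1+O(\eta)$.

Let $v$ be tangent to the graph of $u$, let $v'$ be its projection to $\Sigma$, and let $w$ be its final image. Up to errors $O(\eta)|v|^2$,
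$$|v|^2=|v'|^2+\eta^{-2}\sin^2(n\phi)\,d\phi(v')^2,\qquad|w|^2=|v'|^2+(2\psi'+\psi'^2|\nabla\phi|^2)\,d\phi(v')^2.$$
Where $|\sin(n\phi)|\le\eta$, the last coefficient is at most $-3/16$. Elsewhere it is at most $O(\eta)$, and the coefficient in $|v|^2$ is at least 1. Also $|d\phi(w)|\le|d\phi(v')|+O(\eta)|v|$. In both cases we get
\begin{equation}\label{gain}
|w|^2+\tfrac16\,d\phi(w)^2\le(1+O(\eta))|v|^2.
\end{equation}

\step3 Apply Step 2 a total of $m$ times, each time to the preimage of $\Sigma$ under the maps built so far. At the $i$-th stage let $\phi$ be the pullback of the coordinate function $x_i$. Suppose $v$ is tangent to the last hypersurface, and $w$ is its image in $T\Sigma$. Adding the inequalities \eqref{gain} gives
$$\tfrac76|w|^2=|w|^2+\tfrac16\sum_idx_i(w)^2\le(1+O(\eta))|v|^2.$$
Finally, precompose with \eqref{move} for the last hypersurface, with $u=0$ and $\kappa$ small. This contracts the normal direction too, and gives $|dh|\le0.99$ on $h^{-1}(\Sigma)$.
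\end{proof}

\section{Proof of Theorem \ref{counter}}\label{s5}

The example twists two families of fibers around each other. For $k=2$, the quantity that detects this is essentially the Calabi invariant, whose relation to helicity is described in \cite{GGh}.

\begin{proof}[Proof of Theorem \ref{counter}]
By projecting, we may assume $N=k$. Embed $T^{2k-3}\times[-3,3]$ in $S^{2k-2}$. Use coordinates $(\vartheta,a,b,z)$, with $\vartheta\in\R/\Z$ and $a,b\in T^{k-2}$. Let $S_1,S_2\subset\R^k$ be the unit spheres centered at $e_1$ and $-e_1$, which touch at the origin. Choose smooth degree one maps $\sigma_1(\vartheta,a)$ and $\sigma_2(\vartheta,b)$ from $T^{k-1}$ to $S_1$ and $S_2$. We require them to vanish unless $\vartheta$ lies in $(0,\frac12)$ and $(\frac12,1)$ respectively.

Let $\rho$ be a bump function on $(-3,3)$ that equals 1 on $[-1,1]$. Let $\chi$ be a smooth function equal to 0 for $z\le-1$ and to 1 for $z\ge1$. Define
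$$f_n=\rho(z)\big(\sigma_1(\vartheta+n\chi(z),a)+\sigma_2(\vartheta+n\chi(z),b)\big),$$
and extend it by zero. For $|z|\le1$ the image lies in $S_1\cup S_2$, and elsewhere $f_n=f_0$. So $\Dil_k(f_n)$ does not depend on $n$. A fixed rescaling at the end makes it at most 1.

Choose smooth $(k-1)$-forms $\omega_1,\omega_2$, compactly supported in $\{y_1>0\}$ and $\{y_1<0\}$, with $\int_{S_i}\omega_i=1$. Then $f_n^*d\omega_i=f_0^*d\omega_i$. Write $\sigma_1^*\omega_1=E_1\,d\vartheta\wedge da$ and $\sigma_2^*\omega_2=E_2\,d\vartheta\wedge db$, so that $\int E_i=1$. The form $f_n^*\omega_1\wedge f_0^*\omega_2$ vanishes for $|z|\ge1$, and therefore
\begin{equation}\label{link}
\int_{S^{2k-2}}f_n^*\omega_1\wedge f_0^*\omega_2=\pm\int n\chi'(z)\,E_1(\vartheta+n\chi(z),a)\,E_2(\vartheta,b)=\pm n.
\end{equation}

Let $F$ extend $f_n$, with $\Dil_k(F)=D$, and fix an extension $F_0$ of $f_0$. Continue both to the ball $B_2$ of radius 2, making them constant along rays. The form $F^*d\omega_i-F_0^*d\omega_i$ is closed, is supported in the unit ball, and has size $\lesssim1+D$. Since $k<2k-1$, it equals $d\eta_i$ for a form $\eta_i$ supported in the interior of $B_2$ with $\|\eta_i\|_{L^2}\lesssim1+D$.

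Put $\gamma_i=F_0^*\omega_i+\eta_i$, so that $d\gamma_i=F^*d\omega_i$. The form $F^*\omega_1-\gamma_1$ is closed. By Stokes' theorem and \eqref{link},
$$\int_{B_2}(F^*\omega_1-\gamma_1)\wedge d\gamma_2=\pm\int_{S^{2k-2}}(f_n^*\omega_1-f_0^*\omega_1)\wedge f_0^*\omega_2=\pm n.$$
But $F^*\omega_1\wedge d\gamma_2=F^*(\omega_1\wedge d\omega_2)=0$. Hence $n=\left|\int\gamma_1\wedge d\gamma_2\right|\lesssim(1+D)^2$.
\end{proof}

\end{document}
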